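\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The Greedy Facility Location Algorithm\\ Analyzed by Averaging Offers over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Jain, Mahdian, Markakis,
Saberi, and Vazirani that their $O(n^3)$-time greedy algorithm for metric
uncapacitated facility location has an approximation ratio between 1.598 and
1.61. The upper bound follows from a single inequality about one city and one
facility, and needs no factor-revealing LP. The lower bound, originally obtained
with an LP solver, is replaced by an explicit example, which also raises it to 1.6.
\end{abstract}

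\section{Introduction}

The greedy algorithm of Jain, Mahdian, and Saberi~\cite{JMS} is a basic tool in
the design of approximation algorithms for facility location and clustering. It
can be stated in a few lines, but its factor of 1.61 has been much harder to
explain. The standard analysis, due to Jain, Mahdian, Markakis, Saberi, and
Vazirani~\cite{JMMSV}, bounds the optima of an infinite family of linear
programs. Here we derive the same factor directly from the algorithm.

\subsection{Dual fitting by averaging over time}

The algorithm splits its cost into shares $\alpha_j$, one for each city. In the
method of dual fitting~\cite{JMMSV}, a factor of $\gamma$ is proved by showing
that the shares of any set of cities add up to at most $\gamma$ times the cost
of serving that set from any one facility.

In~\cite{JMMSV} this is done by sorting the $k$ cities of the set by their
shares and recording, for each pair, the connection cost of the earlier city
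when the later one connects. These $\Theta(k^2)$ numbers satisfy a
\emph{factor-revealing LP}. One then argues that $k$ may be taken large, combines
the constraints with multipliers that depend on the ranks of the cities,
estimates the resulting harmonic sums, and optimizes two thresholds.

We attach the multipliers to moments of time instead of to ranks. At each moment
the cities together offer a facility no more than its opening cost, so the same
is true of any weighted average of the offers. We show that, in a suitable unit
of length, the weight $1/(t-1)$ makes each city account for its own share. The
cities can then be examined one at a time, and their number and order play no role.

\subsection{The facility location problem}

An instance consists of a set $\F$ of \emph{facilities} with opening costs
$f_i\ge0$, and a set $\C$ of \emph{cities}, both finite and nonempty. There is a
metric $c$ on $\F\cup\C$, in which distinct points may be at distance zero. (If
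only the distances between facilities and cities are given, extend them by
shortest paths.) A solution opens some facilities and connects each city $j$ to
an open facility $i$ at cost $c_{ij}$. We seek the least total of opening and
connection costs. Throughout, $n=\max(|\F|,|\C|)$ and $x^+=\max(x,0)$.

Shmoys, Tardos, and Aardal~\cite{STA} obtained the first constant factor, and
Jain and Vazirani~\cite{JV} gave a primal--dual algorithm with factor 3. The
greedy algorithm~\cite{JMS,JMMSV} brought the factor to 1.61, and is an
ingredient of the later factors 1.52~\cite{MYZ}, 1.5~\cite{BA}, and
1.488~\cite{Li}. Vygen~\cite{Vygen} surveys the earlier part of this history.
The hardness threshold $1.463\ldots$ of Guha and Khuller~\cite{GK} has recently
been reached by rounding algorithms; see Hajiaghayi, Mahdian, and
Mirrokni~\cite{HMM} and the references there.

The earlier proofs that we know of a factor of 1.61 or better for the greedy
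algorithm all pass through the factor-revealing LP. Mahdian, Ye, and
Zhang~\cite{MYZ} extend the multiplier argument to separate factors for opening
and connection costs, and Luo~\cite{Luo} gives a version of their proof with
explicit error terms. Another approach bounds a whole family of LPs by one large
LP, which is solved by computer. It was developed by Mahdian and Yan~\cite{MY}
and, for this algorithm, by Fernandes et al.~\cite{FMMP}; see also Bienkowski et
al.~\cite{BBBM}. Cohen-Addad et al.~\cite{CGLS} use this approach, as well as a
continuous version of the LP and its dual, for facilities of small opening cost.

\subsection{Our results}

We prove all three parts of the main theorem of~\cite{JMMSV}: the running time
$O(n^3)$, the upper bound 1.61, and the lower bound 1.598, which we improve to
1.6. No outside result and no computer calculation is used. The analysis of the
upper bound is Lemma~\ref{fit}, whose proof takes about half a page.

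The algorithm, the reduction by dual fitting, and the elementary facts of
Lemma~\ref{basic} come from~\cite{JMS,JMMSV}. So do two ideas that we reuse:
treating the cities that connect late by the triangle inequality, and giving
each city a private facility in a bad example. What we add is the choice of the
unit of length, the averaging over time, and the explicit example.

\section{The algorithm}

The following is Algorithm 2 of~\cite{JMMSV}.

\medskip
\noindent{\bf Greedy algorithm}
\begin{enumerate}
\item A clock $t$ starts at 0, with no facility open and no city connected. City
$j$ \emph{offers} each unopened facility $i$ the amount $(t-c_{ij})^+$ if $j$ is
unconnected, and $(c_{hj}-c_{ij})^+$ if $j$ is currently connected to $h$.
\item Until all cities are connected, advance the clock and process the
following events, taking simultaneous ones in any order.
\begin{enumerate}
\item The offers to an unopened facility $i$ add up to $f_i$. Open $i$, and
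connect or reconnect to it every city whose offer was positive.
\item An unconnected city $j$ has $c_{ij}=t$ for an open facility $i$. Connect
$j$ to $i$.
\end{enumerate}
\end{enumerate}

Let $\alpha_j$ be the time at which city $j$ is first connected. For an opened
facility $h$, let $\tau_h$ be the time at which it opens.

\begin{lemma}\label{basic}
The algorithm can be run in time $O(n^3)$, and has the following properties.
\begin{enumerate}
\item[(i)] The total offer to an unopened facility $i$ never exceeds $f_i$.
\item[(ii)] $\alpha_j\le\max(\tau_h,c_{hj})$ for every city $j$ and every opened
facility $h$.
\item[(iii)] The solution costs $\sum_j\alpha_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Offers grow continuously between events and do not increase at an event, so rule
(a) gives (i). For (ii), let $j$ be unconnected when $h$ opens. If
$c_{hj}<\tau_h$, rule (a) connects it at once, and otherwise rule (b) connects
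it by time $c_{hj}$. For (iii), note that when $i$ opens, $f_i$ is the sum of the
offers. A city connected for the first time supplies its offer and its
connection cost, which add up to $\alpha_j$. A city that reconnects supplies its
offer out of the connection cost it saves. In event (b), the city pays
$c_{ij}=\alpha_j$.

Each event opens a facility or connects a new city, so there are at most $2n$
events. Sort the cities by distance from each facility in advance. Between
events, the total offer to $i$ is piecewise linear in $t$, with breakpoints among
the $c_{ij}$. Hence one scan of the list of $i$ finds the next event at $i$, and
each event is found and processed in time $O(n^2)$.
\end{proof}

\section{Analysis of the algorithm}

\subsection{Fitting the dual}

Let $\gamma=1.61$, $T_0=1+(\gamma-1)e$, and $T=1+(\gamma-1)e^{\gamma}$. Then
$\gamma<T_0<T$, and
\begin{equation}\label{const}
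\int_\gamma^T\frac{dt}{t-1}=\gamma,\qquad
\int_{T_0}^T\frac{dt}{t-1}=\gamma-1,\qquad
T-T_0+\gamma-1\ge2 .
\end{equation}
The last inequality holds because $e^{1.61}>5$ and $e<2.72$, so that its left
side is $(\gamma-1)(e^\gamma-e+1)>0.61\cdot3.28>2$.

\begin{lemma}\label{fit}
For every facility $i$ and every set $A$ of cities,
$\sum_{j\in A}\alpha_j\le\gamma\bigl(f_i+\sum_{j\in A}c_{ij}\bigr)$.
\end{lemma}

\begin{proof}
Write $d_j=c_{ij}$, and let
\[
u=\min_{h\text{ opened}}\ \max\Bigl(\frac{\tau_h}{T},\,\frac{c_{ih}}{2}\Bigr).
\]
Applying Lemma~\ref{basic}(ii) to a minimizing $h$ gives
$\alpha_j\le\max(Tu,\,d_j+2u)$ for every city $j$. If $u=0$, we are done.
Otherwise divide all costs and times by $u$, so that $u=1$. Now
\begin{equation}\label{late}
\alpha_j\le\max(T,\,d_j+2),
\end{equation}
and, by minimality, every facility opened before time $T$ is at distance at
least 2 from $i$. In particular, $i$ itself is not opened before time $T$.

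For $t<T$, let $o_j(t)$ be the offer of $j$ to $i$ after the events at time $t$.
(If the algorithm has stopped, the offers keep their final values.) A connected
city is at distance at least $2-d_j$ from its facility, so it offers at least
$(2-2d_j)^+\ge1-d_j$. Thus
\begin{equation}\label{offer}
o_j(t)\ge t-d_j\quad\text{if }t<\alpha_j,
\qquad\qquad
o_j(t)\ge 1-d_j\quad\text{if }t\ge\alpha_j .
\end{equation}
We claim that every city $j$ satisfies
\begin{equation}\label{key}
\int_\gamma^T\frac{o_j(t)}{t-1}\,dt\ \ge\ \alpha_j-\gamma d_j .
\end{equation}
Suppose first that $\alpha_j\le T$. By (\ref{offer}), the offer is at least
$1-d_j$ throughout, and at least $(1-d_j)+(t-1)$ while $t<\alpha_j$. So the
integral is at least
\[
\gamma(1-d_j)+(\alpha_j-\gamma)^+\ \ge\ \alpha_j-\gamma d_j .
\]
Suppose next that $\alpha_j>T$, so that $\alpha_j\le d_j+2$ by (\ref{late}).
Since offers are nonnegative, (\ref{offer}) and (\ref{const}) show that the
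integral is at least
\[
\int_{T_0}^T\frac{t-d_j}{t-1}\,dt
= T-T_0+(\gamma-1)(1-d_j)\ \ge\ 2+d_j-\gamma d_j\ \ge\ \alpha_j-\gamma d_j .
\]
This proves (\ref{key}). Now sum it over $j\in A$. By Lemma~\ref{basic}(i) we
have $\sum_{j\in A}o_j(t)\le f_i$, so the left sides add up to at most
$\gamma f_i$.
\end{proof}

Apply Lemma~\ref{fit} to each facility of an optimal solution and the cities it
serves, and add the inequalities. By Lemma~\ref{basic}(iii), the algorithm pays
at most 1.61 times the optimum.

\subsection{A nearly tight example}

The example has one central facility that could serve all the cities cheaply.
The cities open private facilities one after another, at a pace that keeps the
total offer to the central facility just short of its cost.

\begin{lemma}\label{example}
There is an instance on which the algorithm pays more than $1.6$ times the
optimum, however ties are broken.
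\end{lemma}

\begin{proof}
Let $a=0.3$ and $b=ea<1$. Define
\[
N(s)=\begin{cases}
(1+e^{-b}-e^{-s})/s & \text{if } a\le s\le b,\\
1/s & \text{if } b\le s\le 1,\\
e^{1-s} & \text{if } 1\le s\le 1+b,
\end{cases}
\]
with $N(s)=N(a)$ for $0\le s<a$ and $N(s)=0$ for $s>1+b$. This function is
continuous on $[0,1+b]$. It is nonincreasing, since its first piece is the sum of
the decreasing functions $e^{-b}/s$ and $(1-e^{-s})/s$. It satisfies
\begin{equation}\label{pace}
\min(s,1)\,N(s)-\int_{\max(s,1)}^{s+1}N=e^{-b}\qquad(a\le s\le1+b),
\end{equation}
because on the three pieces the integral equals $1-e^{-s}$, $1-e^{-b}$, and
$e^{1-s}-e^{-b}$, respectively.

\medskip\noindent\emph{The instance.}
Let $K$ be a large integer. For $j=1,\ldots,\lfloor KN(a)\rfloor$, let
$s_j=\max\{s:KN(s)\ge j\}$, which lies in $[a,1+b]$. For $s\ge0$, the number of
indices with $s_j\ge s$ is then $\nu(s)=\lfloor KN(s)\rfloor$. The metric is
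that of a tree. Its root is a facility, the \emph{hub}, with opening cost
$Ke^{-b}+2$. City $j$ is joined to the hub by an edge of length
$d_j=\frac12+(s_j-1)^+$. It is also joined, by an edge of length $\frac12$, to a
private facility with opening cost $s_j$.

\medskip\noindent\emph{The run.}
Consider the run for as long as the hub is unopened. City $j$ alone pays for its
private facility at time $\frac12+s_j$, so it is connected by then. The other
private facilities are at distance at least $d_j+1\ge\frac12+s_j$ from $j$, so it
neither offers them anything nor reaches them earlier. Hence
$\alpha_j=\frac12+s_j$. After that time, $j$ has connection cost
$\frac12\le d_j$ and offers nothing to the hub. For $a\le s\le1+b$, the total
offer to the hub at time $\frac12+s$ is therefore at most
\[
\sum_{j:\,s_j\ge s}\bigl(s-(s_j-1)^+\bigr)^+
=\min(s,1)\,\nu(s)-\int_{\max(s,1)}^{s+1}\nu
\ \le\ Ke^{-b}+1 .
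\]
The equality holds city by city, and the inequality follows from (\ref{pace})
and $KN-1\le\nu\le KN$. Before time $\frac12+a$ the offers are no larger than
they are at $s=a$. So the hub is never opened.

\medskip\noindent\emph{The costs.}
Let $J=\int_a^{1+b}N$. By Lemma~\ref{basic}(iii), the algorithm pays
\[
\tfrac12\nu(0)+\int_0^{1+b}\nu=K\bigl(0.8\,N(a)+J\bigr)+O(1),
\]
while connecting every city to the hub costs
\[
Ke^{-b}+2+\tfrac12\nu(0)+\int_1^{1+b}\nu=K\bigl(0.5\,N(a)+1\bigr)+O(1).
\]
It remains to show that $J>1.6$. Integrating the three pieces gives
$J=1+\ln(1/a)-I$, where $I=\int_a^{ea}e^{-s}\,ds/s$. Since $e^{-s}$ is at most
its Taylor polynomial of degree 6 for $s\ge0$,
\begin{align*}
I&\le1+\sum_{m=1}^6\frac{(-a)^m(e^m-1)}{m\cdot m!}\\
&<1-0.51548+0.14376-0.02862+0.00453-0.00059+0.00007<0.6037 .
\end{align*}
As $\ln(10/3)>1.2039$, we get $J>1.6002$.
\end{proof}

Lemmas~\ref{basic}, \ref{fit}, and \ref{example} together give the theorem
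of~\cite{JMMSV}, with 1.6 in place of 1.598.

\begin{theorem}
The greedy algorithm for metric facility location runs in time $O(n^3)$, and its
approximation ratio is at least $1.6$ and at most $1.61$.
\end{theorem}

\section{Discussion}

The weight in (\ref{key}) has a simple explanation. A city with $d_j=1$ may be
connected at cost 1 and offer nothing from then on, so it has to account for its
share while it is still unconnected. During that period it offers $t-1$ and its
share grows at rate 1, which calls for the weight $1/(t-1)$. The weight starts at
time $\gamma$ because the term $\gamma d_j$ covers the share up to then. It ends
when its total reaches $\gamma$, the factor allowed on $f_i$.

The proof works for every $\gamma>1$ with $(\gamma-1)(e^\gamma-e+1)\ge2$, and the
least such value is $1.6094\ldots$. The same equation results from balancing the
three coefficients at the end of the proof in~\cite{JMMSV} (in the notation
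there, $\zeta=\zeta'$ and $\delta=0$). So the shorter argument loses nothing in
the constant.

Finally, the proof looks at the distance from $i$ to the open facilities at just
one time, and it does not determine where in $[1.6,1.61]$ the exact ratio lies.
The LP values reported in~\cite{JMMSV} suggest that it is very close to the
lower end. It would also be interesting to know whether another choice of weight
gives an equally short proof of the separate factors $(1.11,1.78)$ of~\cite{MYZ}.

\end{document}
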